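# Completions and rational approximation in Dales–Davie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bland and Feinstein proved that, for suitable finitely connected compact plane sets $X$, the rational functions are dense in their algebra of $\mathcal F$-differentiable functions, which is therefore the completion of $D^1(X)$. We prove the corresponding theorem for the Dales–Davie algebras $D(X,M)$ on a class of sets that includes all sets with Lipschitz boundary. This settles the case of the square annulus. For sequences such as $M_n=n!\,2^{n^2}$ we prove it for every uniformly regular set. In the other direction, rational approximation can fail on a closed Jordan domain that is the union of two uniformly regular sets, which answers a question of Bland and Feinstein. We also show that their spaces can be strictly larger than the completions at every order $n\ge2$ and at infinite order.

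## 1. Introduction

This paper concerns the spaces $D^n(X)$ and $D(X,M)$ of differentiable functions on a perfect compact plane set $X$, which go back to Dales and Davie [3]. The definitions are recalled in Section 2.

These spaces need not be complete. Bland and Feinstein [1] embedded them isometrically in Banach spaces $\mathcal D^n_{\mathcal F}(X)$ and $\mathcal D_{\mathcal F}(X,M)$, defined by integration along rectifiable arcs. For suitable finitely connected $X$, they proved that the rational functions are dense in $\mathcal D^1_{\mathcal F}(X)$, so that this space is the completion of $D^1(X)$ [1, Theorems 5.7–5.9].

Much less is known at infinite order. The approximation theorem [1, Theorem 5.11], based on work of Feinstein, Lande and O'Farrell [9], applies to radially self-absorbing sets, and these have no holes. There are also density theorems for the disc [5], the interval [15] and the circle [8]. Problem 1 of [1] asks whether rational approximation in $D(X,M)$ can fail for a non-analytic sequence $M$, and names the square annulus as an undecided case. Later work on completions and $\mathcal F$-derivatives includes [2], [4], [12] and, for real functions, [10]. As far as we know, it leaves these questions open.

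In Section 3 we prove the infinite-order theorem for sets that can be pushed into their interiors by an analytic vector field. For every non-analytic algebra sequence, this covers all sets with Lipschitz boundary and all radially self-absorbing sets with finitely many Lipschitz holes. For the square annulus, any non-analytic sequence is allowed. In Section 4 we treat all uniformly regular sets, including infinitely connected ones, for a class of rapidly growing sequences.

The remaining results show that the theorems of [1] do not extend to higher order without restriction. In Section 5 we construct the example asked for in Problem 1. The set is a union of two uniformly regular sets, so it lies in the class for which Dales and Davie proved completeness. In Section 6 we show that even the classically differentiable functions need not be dense in the $\mathcal F$-spaces, at any order $n\ge2$ or at infinite order. Section 7 records what we have not settled.

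## 2. Introductory concepts and results

Throughout, $X$ is a perfect compact plane set, $\|\cdot\|_E$ is the uniform norm on $E$, and $B(z,r)$ is an open disc. The positive constants $c,C$ may change from line to line.

Let $M=(M_n)$ be a positive sequence with $M_0=1$. Complex derivatives on $X$ are limits of difference quotients taken within $X$. The space $D^n(X)$ consists of the $n$ times continuously differentiable functions, with norm $\sum_{k\le n}\|f^{(k)}\|_X/k!$. The space $D(X,M)$ consists of the infinitely differentiable functions with
$$\|f\|=\sum_{n\ge0}\frac{\|f^{(n)}\|_X}{M_n}<\infty .$$
The set $X$ is *uniformly regular* if any $z,w\in X$ are joined in $X$ by a path of length at most $C|z-w|$. It is *pointwise regular* if $C$ is allowed to depend on $z$.

We always take $\mathcal F$ to be the family of all rectifiable Jordan arcs in $X$. In every set that we consider, their union is dense. A function $g\in C(X)$ is the *$\mathcal F$-derivative* of $f\in C(X)$ if $\int_\gamma g\,dz=f(\gamma^+)-f(\gamma^-)$ for each $\gamma\in\mathcal F$, where $\gamma^\pm$ are the endpoints. Using this derivative in the definitions above gives $\mathcal D^n_{\mathcal F}(X)$ and $\mathcal D_{\mathcal F}(X,M)$.

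By [1, Section 4], these are Banach spaces containing the classical spaces isometrically. Their members are analytic on $\operatorname{int}X$ [1, Lemma 5.3]. They equal the classical spaces when $X$ is a finite union of pointwise regular sets [1, Theorem 5.1].

**Definition 2.1.** Put $P_n=M_n/n!$. The sequence $M$ is

- an *algebra sequence* if $P_jP_k\le P_{j+k}$ for all $j,k$;
- *non-analytic* if $P_n^{1/n}\to\infty$;
- *quasianalytic* if $\sum_{n\ge1}1/\beta_n=\infty$, where $\beta_n=\inf_{k\ge n}M_k^{1/k}$.

If $M$ is non-analytic, then
$$H(r)=\sum_{n\ge0}\frac{r^{-n}}{P_n}<\infty\qquad(r>0).$$
Let $R_0(X)$ denote the rational functions with poles off $X$. For non-analytic $M$, Runge's theorem and Cauchy's estimates show that every function analytic near $X$ lies in the closure of $R_0(X)$ in $D(X,M)$.

We use both halves of the Denjoy–Carleman theorem [13, Section 1.3]. If $M$ is quasianalytic, a smooth function $g$ on an interval with $|g^{(n)}|\le C^{n+1}M_n$ is determined by its derivatives at one point. Otherwise there is a smooth probability density $\kappa$, with support in $(1,2)$, such that
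$$\|\kappa^{(n)}\|_\infty\le C_\varepsilon\,\varepsilon^nM_n\qquad(n\ge0,\ \varepsilon>0).\tag{1}$$
For this form, apply [13, Theorem 1.3.5] to a decreasing summable sequence $(a_n)$ with $a_n\beta_n\to\infty$, and rescale.

Finally, we write
$$\mathcal C\varphi(z)=\frac1\pi\int\frac{\varphi(\xi)}{z-\xi}\,dA(\xi)$$
for the Cauchy transform. Thus $\mathcal C(\bar\partial G)=G$ for compactly supported $C^1$ functions $G$.

## 3. Approximation on self-absorbing sets

Recall that $X$ is *radially self-absorbing* if $X\subseteq\operatorname{int}(rX)$ for all $r>1$.

**Definition 3.1.** The set $X$ is *self-absorbing* if there are $t_0>0$ and a function $v$, analytic near $\partial X$, such that
$$z+tv(z)\in\operatorname{int}X\qquad(z\in\partial X,\ 0<t\le t_0).$$
It is *strongly self-absorbing* if, in addition, there is $c>0$ such that each $z\in\partial X$ satisfies one of the following:

- **(S1)** $\operatorname{Re}v'(z)\le-c$;
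- **(S2)** $B(z+tv(z),ct)\subseteq X$ for $0<t\le t_0$.

Radially self-absorbing sets satisfy (S1) with $v(z)=-z$. They need not be pointwise regular [4].

Sets with Lipschitz boundary satisfy (S2). Indeed, cover $\partial X$ by finitely many discs, in each of which $X$ is the region above a Lipschitz graph in some direction $e_i$. Put $v_0=\sum\chi_ie_i$, where $(\chi_i)$ is a subordinate partition of unity. For small $c$ and $t$, and $|w|<2c$, adding the vectors $t\chi_i(z)(e_i+w)$ successively to $z\in\partial X$ keeps us in $X$. Hence $B(z+tv_0(z),2ct)\subseteq X$. Since $\partial X$ has zero area, the Hartogs–Rosenthal theorem gives a rational $v$ with $\|v-v_0\|_{\partial X}<c$.

We may choose $v$ independently near finitely many disjoint closed parts of $\partial X$. So a radially self-absorbing set with finitely many Lipschitz holes, having disjoint closures in its interior, is strongly self-absorbing.

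**Theorem 3.2.** *Let $X$ be self-absorbing and let $M$ be a non-analytic algebra sequence. Suppose that $X$ is strongly self-absorbing or that $M$ is not quasianalytic. Then $R_0(X)$ is dense in $\mathcal D_{\mathcal F}(X,M)$. In particular, $\mathcal D_{\mathcal F}(X,M)$ is the completion of $D(X,M)$.*

We replace the dilations of [9] by the maps $z+tv(z)$; for related estimates on compositions see [7]. These maps may expand distances, which costs a factor $e^{Ctk}$ in the $k$th derivative. We compensate by estimating that derivative in terms of one of order about $k-tk$.

**Proof.** After shrinking its domain, extend $v$ to a smooth, compactly supported function that is analytic on an open set $W\supseteq\partial X$. Reduce $t_0$ so that $t_0v$ has Lipschitz constant less than $1$. Then $\psi_t(z)=z+tv(z)$ is a homeomorphism of $\mathbb C$ for $0\le t\le t_0$.

If $w\notin X$, the path $t\mapsto\psi_t^{-1}(w)$ never meets $\partial X$, so it stays outside $X$. Thus $\psi_t(X)\subseteq X$. It follows that $\psi_t(X)\subseteq\operatorname{int}X$ for $0<t\le t_0$.

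Let $\kappa$ be a smooth probability density supported in $(1,2)$, satisfying (1) if $M$ is not quasianalytic. Put $\kappa_\tau(t)=\tau^{-1}\kappa(t/\tau)$. For $f\in\mathcal D_{\mathcal F}(X,M)$ and small $\tau\le1/2$, set
$$h_\tau(z)=\int f(\psi_t(z))\,\kappa_\tau(t)\,dt,\qquad e_\tau=\mathcal C(1_X\bar\partial h_\tau).$$
The function $h_\tau$ is smooth near $X$, and $\bar\partial h_\tau$ is $O(\tau)$ and vanishes on $W$. Hence $h_\tau-e_\tau$ is analytic near $X$.

Fix a small $r>0$ such that $W$ contains the closed $r$-neighbourhood of $\partial X$. Then $\sum\|e_\tau^{(n)}\|_{\partial X}/M_n\le C\tau H(r)$. By the maximum principle, it is enough to prove that
$$\sum_n\|h_\tau^{(n)}-f^{(n)}\|_{\partial X}/M_n\to0\qquad(\tau\to0).\tag{2}$$
Each term tends to zero, so we need only control the tails uniformly.

Put $b_k=\|f^{(k)}\|_X/k!$ and $a_k=b_k/P_k$, so that $\sum a_k<\infty$. Fix $z\in\partial X$, and let $c_{n,k}(t)$ be the coefficient of $s^n$ in $(s+t(v(z+s)-v(z)))^k$. Cauchy's estimate on $|s|=r$ gives
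$$|c_{n,k}(t)|\le r^{k-n}e^{C|t|k}\qquad(t\in\mathbb C).\tag{3}$$
Composing Taylor series, we obtain
$$\frac{h_\tau^{(n)}(z)}{n!}=\sum_{k\le n}I_{n,k},\qquad I_{n,k}=\int\frac{f^{(k)}(z+tv(z))}{k!}\,c_{n,k}(t)\,\kappa_\tau(t)\,dt.$$
Let $j=\lfloor\tau k\rfloor$, and note that $j!(k-j)!/k!\le\tau^j$. We claim that
$$|I_{n,k}|\le Cr^{k-n}(b_k+P_jb_{k-j}),\tag{4}$$
with $C$ independent of $z,n,k,\tau$.

If (S1) holds at $z$, then $|\psi_t(z+s)-\psi_t(z)|\le|s|$ for $|s|\le r$, provided that $r$ and $t>0$ are small. So $|c_{n,k}(t)|\le r^{k-n}$, and (4) follows.

If (S2) holds at $z$, Cauchy's estimate for $f^{(k-j)}$ gives
$$\frac{|f^{(k)}(z+tv(z))|}{k!}\le\frac{j!(k-j)!}{k!\,(c\tau)^j}\,b_{k-j}\le c^{-j}b_{k-j}\qquad(\tau\le t\le2\tau).$$
By (3), $|I_{n,k}|\le C^{j+1}r^{k-n}b_{k-j}$. This implies (4), since $M$ is non-analytic.

If $M$ is not quasianalytic, write $f^{(k)}(z+tv(z))=v(z)^{-j}\partial_t^j[f^{(k-j)}(z+tv(z))]$. Here $|v|$ is bounded below on $\partial X$, since it has no zero there. Integrate by parts $j$ times, and estimate the derivatives of $c_{n,k}$ by using (3) on discs of radius $\tau$. This gives
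$$|I_{n,k}|\le C^{j+1}r^{k-n}b_{k-j}\sum_{l\le j}\frac{\|\kappa^{(l)}\|_\infty}{l!}.$$
By (1), each summand is at most $C_\varepsilon\varepsilon^lP_j/P_{j-l}\le C'_\varepsilon\varepsilon^jP_j$. A small choice of $\varepsilon$ proves (4).

The algebra condition and (4) now yield
$$\frac{\|h_\tau^{(n)}\|_{\partial X}}{M_n}\le C\sum_{k\le n}\frac{r^{-(n-k)}}{P_{n-k}}\bigl(a_k+a_{k-\lfloor\tau k\rfloor}\bigr).$$
The map $k\mapsto k-\lfloor\tau k\rfloor$ is at most two-to-one, and its value is at least $k/2$. The sum over $n>2N$ is therefore at most
$$C\|f\|\sum_{l>N}\frac{r^{-l}}{P_l}+CH(r)\sum_{l>N/2}a_l.$$
This tends to zero independently of $\tau$, which proves (2). $\square$

When the holes are convex, the algebra condition is unnecessary.

**Theorem 3.3.** *Let $X=K\setminus(U_1\cup\dots\cup U_p)$, where $K$ is radially self-absorbing and the $U_i$ are open convex sets with disjoint closures in $\operatorname{int}K$. Then $R_0(X)$ is dense in $\mathcal D_{\mathcal F}(X,M)$ for every non-analytic $M$. In particular, this holds for the square annulus.*

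**Proof.** Take $v(z)=-z$ near $\partial K$, and $v(z)=z-u_i$ near $\partial U_i$, where $u_i\in U_i$. As before, it suffices to prove (2). Put $A_n=\|f^{(n)}\|_X$. On $\partial K$ we have $|(f\circ\psi_t)^{(n)}|\le A_n$.

For $z\in\partial U_i$, choose a disc $B(b,\rho)\subseteq X$ tangent at $z$ to a support line of $U_i$, with $\rho$ independent of $z$. This line has distance at least $\operatorname{dist}(u_i,\partial U_i)$ from $u_i$. Hence $|\psi_t(z)-b|\le2^{-ct}\rho$ for small $t$, uniformly in $z$. Hadamard's three circles theorem gives
$$|(f\circ\psi_t)^{(n)}(z)|\le e^{nt}A_n^{1-ct}\bigl(n!(2/\rho)^nA_0\bigr)^{ct}\le\max\bigl\{A_n,\ n!(2e^{1/c}/\rho)^nA_0\bigr\}.$$
Now (2) follows by dominated convergence. $\square$

## 4. Approximation on uniformly regular sets

**Theorem 4.1.** *Put $\lambda_n=M_{n+1}/M_n$, and suppose that $q\le\lambda_{n+1}/\lambda_n\le Q$ for all $n$, where $q>1$. Then $R_0(X)$ is dense in $D(X,M)=\mathcal D_{\mathcal F}(X,M)$ for every uniformly regular $X$.*

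The proof uses almost analytic extensions, in the manner of Dyn'kin [6], and the classical device of moving poles while matching moments.

**Proof.** The sequence $M$ is non-analytic, and
$$M_m\lambda_m^j/M_{m+j}\le q^{-j(j-1)/2}\qquad(j\in\mathbb Z,\ j\ge-m).\tag{5}$$
Let $f\in D(X,M)$, and write $d(\xi)=\operatorname{dist}(\xi,X)$. For $m\ge0$ put
$$\delta=1/\lambda_m,\qquad B_m=\sum_{i=0}^4\delta^i\|f^{(m+i)}\|_X.$$
The bound involving $Q$ shows that $\sum B_m/M_m<\infty$. Constants below are independent of $m$.

*Reduction to one complementary component.* By Taylor's formula along short paths in $X$, the derivatives of $f$ form a Whitney jet. So there is $F\in C_c^\infty(\mathbb C)$ such that, on $X$, we have $\partial^mF=f^{(m)}$ and $\bar\partial F$ vanishes to infinite order.

We also apply Whitney's $C^{3,1}$ extension theorem to $f^{(m)}$, after rescaling by $1/\delta$. Its bound is independent of the set [16, Chapter VI, Theorem 4]. We obtain $G_m\in C_c^3(\mathbb C)$, agreeing with $\partial^mF$ to third order on $X$, such that $\varphi_m=\bar\partial G_m$ satisfies
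$$|\varphi_m(\xi)|\le CB_m\delta^{-1}\min\{1,(d(\xi)/\delta)^3\}.\tag{6}$$
Consequently
$$\int\frac{|\varphi_m(\xi)|}{|z-\xi|^3}\,dA(\xi)\le CB_m\delta^{-2}\qquad(z\in X).\tag{7}$$

For a union $V$ of components of $\mathbb C\setminus X$, put $f_V=\mathcal C(1_V\bar\partial F)$. This function is smooth, and is infinitely complex-differentiable on $X$. The function $1_V(G_m-\partial^mF)$ is $C^3$ and vanishes to third order on $X$. Hence, for $z\in X$,
$$f_V^{(m)}(z)=\mathcal C(1_V\varphi_m)(z),\qquad f_V^{(m+2)}(z)=\frac2\pi\int_V\frac{\varphi_m(\xi)}{(z-\xi)^3}\,dA(\xi).$$
By (5) and (7), $\|f_V^{(m+2)}\|_X/M_{m+2}\le CB_m/M_m$, uniformly in $V$. So $f_V\in D(X,M)$.

If $V$ consists of all but the first $N$ components, each derivative of $f_V$ tends uniformly to zero as $N\to\infty$. By dominated convergence, $\|f_V\|\to0$. Since $f=f_{\mathbb C\setminus X}$, it suffices to approximate $f_U$ for a single component $U$.

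*Choice of new poles.* A closed set has *bounded turning* if any two of its points $z,w$ lie in a subcontinuum of diameter at most $C|z-w|$. A bounded simply connected domain whose complement has bounded turning is a John domain [14, Section 4]. This means that each point is joined to a fixed centre by a path whose distance from the boundary, after length $s$, is at least $cs$.

This result applies to $U$ if $U$ is bounded. Indeed, a segment joining two points outside $U$ can be rerouted through $X$ between its first and last points on $\partial U$. If $U$ is unbounded, first adjoin to $X$ a large circle centred at $0$, joined radially to a point of $X$ of greatest modulus. The enlarged set is uniformly regular, and we apply the result to the remaining part of $U$ inside the circle.

Thus there are $c,\ell>0$ such that each $\xi\in U$ close to $X$ is the initial point of a unit-speed path $\gamma_\xi:[0,\ell]\to U$ with $d(\gamma_\xi(s))\ge cs$. A small translate of one such path serves for nearby $\xi$, with $c$ halved, so the choice can be made measurably. In particular,
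$$|z-\xi|\le C|z-\zeta|\qquad(z\in X,\ \zeta\in\gamma_\xi).\tag{8}$$

Put $p=\sqrt q$ and $S=\{\xi\in U:d(\xi)<\delta\}$. Since $\delta p^{m+1}\to0$, for large $m$ and $\xi\in S$ there is a first point $\xi_i$ on $\gamma_\xi$ with $|\xi_i-\xi|=\delta p^i$, for each $0\le i\le m+1$. It is reached after length at most $C\delta p^i$, and $d(\xi_i)\ge c\delta$. The Lagrange weights
$$w_i=\prod_{k\ne i}\frac{\xi-\xi_k}{\xi_i-\xi_k}$$
satisfy
$$|w_i|\le\prod_{k\ne i}\frac{p^k}{|p^i-p^k|}\le Cp^{-i^2/2}.$$
Let $\mu_\xi$ be the measure with mass $1$ at $\xi$ and mass $-w_i$ at each $\xi_i$. It annihilates polynomials of degree at most $m+1$.

*The approximation.* For $z\notin\gamma_\xi$, let $L(z,\zeta)=\log((z-\zeta)/(z-\xi))$, continued along $\gamma_\xi$ from the value $0$. Put
$$E_\xi(z)=\int\frac{(z-\zeta)^{m-1}}{(m-1)!}L(z,\zeta)\,d\mu_\xi(\zeta).$$
Discarding polynomials in $\zeta$, we find that $E_\xi^{(m-j)}(z)=\int\Phi_j\,d\mu_\xi$ for $-1\le j\le m$, where
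$$\Phi_{-1}=-\frac1{(z-\zeta)^2},\qquad\Phi_0=\frac1{z-\zeta},\qquad\Phi_j=\frac{(z-\zeta)^{j-1}}{(j-1)!}L(z,\zeta)\quad(j\ge1).$$
In every case $|\partial_\zeta^{j+2}\Phi_j|=2|z-\zeta|^{-3}$. Subtract the Taylor polynomial of degree $j+1$ at $\xi$, and estimate the remainder along $\gamma_\xi$ using (8). For $z\in X$ this gives
$$|E_\xi^{(m-j)}(z)|\le\frac C{|z-\xi|^3}\sum_ip^{-i^2/2}(C\delta p^i)^{j+2}\le\frac{C^{j+2}p^{j^2/2}\delta^{j+2}}{|z-\xi|^3}.$$

Set $E=\pi^{-1}\int_S\varphi_m(\xi)E_\xi\,dA(\xi)$. By (6), the integrand and its first $m+1$ derivatives are bounded on $S\times X$. Fubini's theorem therefore shows that $E\in\mathcal D_{\mathcal F}^{m+1}(X)=D^{m+1}(X)$, with derivatives taken under the integral. By (7),
$$\|E^{(m-j)}\|_X\le C^{j+2}q^{j^2/4}\delta^jB_m\qquad(-1\le j\le m).$$

The function $h=f_U-E$ satisfies
$$\pi h^{(m)}(z)=\int_{U\setminus S}\frac{\varphi_m(\xi)}{z-\xi}\,dA(\xi)+\int_S\varphi_m(\xi)\sum_i\frac{w_i}{z-\xi_i}\,dA(\xi).$$
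Every denominator has modulus at least $c(\delta+|z-\xi|)$. Thus $\|h^{(m+j)}\|_X\le C^jj!\,\delta^{-j}B_m$ for $j\ge2$. By uniform regularity, the Taylor series of $h$ represent it locally on $X$ and agree on overlapping discs of a fixed small radius. So $h$ extends analytically to a neighbourhood of $X$. Finally, (5) gives
$$\|f_U-h\|\le\frac{B_m}{M_m}\Bigl(\sum_{j\ge-1}C^{j+2}q^{j^2/4-j(j+1)/2}+\sum_{j\ge2}C^jj!\,q^{-j(j-1)/2}\Bigr)+\sum_{n\ge m+2}\frac{\|f_U^{(n)}\|_X}{M_n}.$$
Both series in parentheses converge, so the right side tends to zero as $m\to\infty$. $\square$

## 5. Failure of rational approximation

We shall cut a very thin slit in a square. The first lemma shows that, in a quasianalytic class, a sufficiently small jump across the slit near its tip forces a small jump at its mouth.

**Lemma 5.1.** *Let $M$ be quasianalytic and let $\eta>0$. Let $\gamma:[0,\infty)\to\mathbb C$ be affine and non-constant on each interval $[j,j+1]$, $j=0,1,\dots$. There is a positive sequence $(\eta_j)$ with the following property.*

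*Suppose that $X$ contains $\gamma$ and a locally Lipschitz path $\sigma$, with $|\sigma'-\gamma'|\le\eta_j$ almost everywhere on $[j,j+1]$ for every $j$. Suppose that $f\in D(X,M)$, that $\|f\|\le1$, and that for some $j$ we have $|f\circ\sigma-f\circ\gamma|\le\eta_j$ on a subinterval of $[j,j+1]$ of length $1/(j+1)$. Then $|f(\sigma(0))-f(\gamma(0))|\le\eta$.*

**Proof.** On $[j,j+1]$, the functions $g_n=f^{(n)}\circ\sigma-f^{(n)}\circ\gamma$ are Lipschitz and satisfy
$$|g_n|\le2M_n,\qquad|g_n'-\gamma'g_{n+1}|\le\eta_jM_{n+1}.\tag{9}$$
Put $e(t)=\sup_n2^{-n}|g_n(t)|/M_n$ and $\eta_{-1}=\eta$. Given $\eta_{j-1}$, choose $\eta_j$ so that any sequence of Lipschitz functions satisfying (9) has $e(j)\le\eta_{j-1}$ whenever either

- $e(j+1)\le\eta_j$, or
- $|g_0|\le\eta_j$ on a subinterval of length $1/(j+1)$.

If no such choice existed, the Arzelà–Ascoli theorem would give a limiting sequence with $g_n'=\gamma'g_{n+1}$, $|g_n|\le2M_n$ and $e(j)\ge\eta_{j-1}$, all of whose terms vanish at a common point. This contradicts the Denjoy–Carleman theorem.

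With these choices, downward induction gives $e(0)\le\eta$. $\square$

**Theorem 5.2.** *Let $M_n=n!(\log(n+e))^n$, a non-analytic algebra sequence. There is a closed Jordan domain $X$, the union of two uniformly regular sets, such that the Lipschitz functions in the Banach algebra $D(X,M)$ are not dense. In particular, $R_0(X)$ is not dense.*

**Proof.** The sequence $M$ is quasianalytic. Splitting the series for $H(r)$ at $n=e^{2/r}$ shows that
$$H(r)\le\exp\exp(C/r)\qquad(0<r\le1).\tag{10}$$

*The curve.* Consider the von Koch curve on $[0,1]$. For $k\ge0$, its subarc from $3^{-k}$ to $3^{-k-1}$ consists of three copies of the curve, scaled by $3^{-k-1}$. Replace each copy by its polygonal approximation of generation $4k$. This gives $3\cdot256^k$ edges of length $243^{-k}/3$.

Let $\Gamma$ be the resulting arc from $1$ to $0$. Denote its successive edges by $E_j=[z_j,z_{j+1}]$, where $z_0=1$, and their lengths by $d_j$. Then $d_j$ is comparable to $(j+1)^{-\alpha}$, where $\alpha=\log243/\log256<1$.

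Each copy of the Koch curve, and the corresponding part of $\Gamma$, lies in the isosceles triangle with base angles $\pi/6$ on its base. Among the four triangles of the next generation, consecutive ones are separated by an angle $\pi/3$, and the others are disjoint. So, just as for the Koch curve itself, the curve
$$\Lambda=(-\infty,0]\cup\Gamma\cup[1,\infty)$$
has bounded turning.

Let $W_+$ and $W_-$ be the closed regions above and below $\Lambda$, and put $Y_\pm=W_\pm\cap[-1,1]^2$. The boundaries of $Y_\pm$ are Jordan curves of bounded turning. Hence $Y_\pm$ are closed quasidiscs, and so they are uniformly regular [11].

*A function with a jump across $\Gamma$.* Let $\Omega_j$ be the open $c_0d_j$-neighbourhood of $E_j$, and let $\Omega_j'$ be the neighbourhood of half that radius. Let $R_j\subset\Omega_j$ be the rectangle of full width over the middle third of $E_j$. By bounded turning, we can fix $c_0$ so small that:

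- $\Omega_i\cap\Omega_j=\emptyset$ for $|i-j|\ge2$;
- $\overline{R_j}$ meets no $\Omega_i$ with $i\ne j$;
- $\Omega_j$ has distance at least $cd_j$ from $(-\infty,0]$.

The union $\Omega=\bigcup\Omega_j$ is a chain of convex sets, so it is simply connected.

Let $\omega_j$ be the harmonic measure in $\Omega$ of the two sides of $R_j$ parallel to $E_j$. Comparison with $\Omega_j$ gives $\omega_j\ge c$ on $\Omega_j'$. Let $S_i$ be the central cross-cut of $R_i$ perpendicular to $E_i$. For $i+1<j$, the maximum principle gives $\omega_j\le\sup_{S_{i+1}}\omega_j$ on $R_i$, and $\omega_j$ vanishes on the sides of $R_i$ parallel to $E_i$. The rectangles are similar, so
$$\sup_{S_i}\omega_j\le\theta\sup_{S_{i+1}}\omega_j$$
for a fixed $\theta<1$. Thus $\omega_j\le\theta^{j-1}$ on $S_0$. By Harnack's theorem, $u=\sum\theta^{-j/2}\omega_j$ is harmonic on $\Omega$. There is an analytic function $g$ on $\Omega$ with $|g|=e^{-u}$, and
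$$0<|g|\le\exp(-c\theta^{-j/2})\quad\text{on }\Omega_j'.$$

Choose smooth cut-off functions $\chi_j$, supported in $\Omega_j'$, equal to $1$ within distance $c_0d_j/4$ of $E_j$, and with $|\nabla\chi_j|\le C/d_j$. Put $G=(1-\prod_j(1-\chi_j))g$, extended by zero. Then $G$ is continuous, compactly supported and smooth off $0$, and $\bar\partial G$ is bounded. Hence $G=\mathcal C(\bar\partial G)$. Define
$$f_+=\mathcal C(1_{W_-}\bar\partial G),\qquad f_-=-\mathcal C(1_{W_+}\bar\partial G),$$
so that $f_+-f_-=G$.

A point of $\Omega_j'\cap W_\mp$ where $\bar\partial G\ne0$ has distance at least $cd_j$ from $(-\infty,0]\cup\Gamma$, and hence from $Y_\pm$. Split each Cauchy integral into pieces carried by the sets $\Omega_j'$. By (10), the $j$th piece has norm in $D(Y_\pm,M)$ at most
$$C\exp(-c\theta^{-j/2})H(cd_j)\le C\exp\bigl(-c\theta^{-j/2}+e^{C(j+1)^\alpha}\bigr).$$
This is summable because $\alpha<1$. Therefore $f_\pm\in D(Y_\pm,M)$.

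The two functions agree on $[-1,0]$, and so do all their derivatives, whereas $f_+(1)-f_-(1)=g(1)\ne0$. Normalise them so that $\|f_+\|+\|f_-\|=1$, and put $\eta=|f_+(1)-f_-(1)|/2$.

*Opening the slit.* Parametrise $\Gamma\setminus\{0\}$ by the piecewise affine path $\gamma$ with $\gamma(j)=z_j$, and take $(\eta_j)$ from Lemma 5.1. For $j\ge1$, let $\nu_j$ be the unit bisector at $z_j$ pointing into $Y_+$, and put $\nu_0=i$.

Choose smooth, compactly supported functions $\phi_j\ge0$ whose positivity sets cover $\Gamma\setminus\{0\}$. We require the support of $\phi_j$ to meet $\partial Y_+$ only in the two sides at $z_j$, away from their other endpoints. Set
$$V=\sum\varepsilon_j\phi_j\nu_j,\qquad\Psi(z)=z+V(z),\qquad\sigma=\Psi\circ\gamma.$$
If the numbers $\varepsilon_j>0$ are small enough, then:

1. $V$ has Lipschitz constant at most $1/2$;
2. $z+tV(z)\in Y_+\setminus Y_-$ for $z\in\partial Y_+\setminus[-1,0]$ and $0<t\le1$;
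3. $|\sigma'-\gamma'|\le\eta_j$ and $|\sigma-\gamma|\le\eta_j/(j+1)$ on $[j,j+1]$;
4. $|f_+(\sigma(0))-f_-(1)|>\eta$.

The map $\Psi$ is bi-Lipschitz and fixes $[-1,0]$. The argument at the start of the proof of Theorem 3.2 gives $\Psi(Y_+)\subseteq Y_+$. It follows that $\Psi(Y_+)\cap Y_-=[-1,0]$. So
$$X=Y_-\cup\Psi(Y_+)$$
is a closed Jordan domain, and it is the union of two uniformly regular sets.

By condition 3 and Lemma 5.1, every Lipschitz $h\in D(X,M)$ satisfies
$$|h(\sigma(0))-h(1)|\le\eta\|h\|.$$
This inequality passes to limits. The function equal to $f_-$ on $Y_-$ and to $f_+$ on $\Psi(Y_+)$ belongs to $D(X,M)$ and has norm at most $1$. By condition 4, it violates the inequality. $\square$

This set satisfies the hypotheses of [1, Theorem 5.8], so the polynomials are dense in $D^1(X)$. The obstruction appears only at higher order.

## 6. Completions that are smaller than the $\mathcal F$-spaces

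**Theorem 6.1.**

*(i) For every $n\ge2$, there is a connected compact set $X$, with dense union of rectifiable arcs, such that $D^n(X)$ is not dense in $\mathcal D^n_{\mathcal F}(X)$.*

*(ii) Let $M$ be non-analytic, and suppose that $M$ is quasianalytic or that $(P_n)$ is logarithmically convex. Then there is such a set for which $D(X,M)$ is not dense in $\mathcal D_{\mathcal F}(X,M)$.*

A smaller family of arcs gives a larger space, so changing $\mathcal F$ in that way cannot repair the failure.

**Proof for quasianalytic $M$.** Let $\gamma$ run repeatedly anticlockwise round the boundary of $[-1,1]^2$, starting at $1+i$ and covering one side in unit time. Apply Lemma 5.1 with $\eta=1/(2H(1))$. Let $\varepsilon(t)$ decrease strictly to zero, be affine between integers, and satisfy $\varepsilon(j)\le\eta_j/(4(j+1))$. Let $X$ be the union of the square and the spiral $\sigma=(1+\varepsilon)\gamma$.

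Let $h\in D(X,M)$. By Baire's theorem, there are a subsegment $I$ of the first side and a constant $N$ such that $|h(w)-h(z)|\le N|w-z|$ for all $z\in I$ and $w\in X$. Lemma 5.1, with $j$ a large multiple of $4$, gives $|h(\sigma(0))-h(\gamma(0))|\le\eta\|h\|$.

Now put $f=0$ on the square and $f(z)=z^i$ on the spiral, using a continuous branch. On the spiral, $|f^{(n)}(z)|\le n!\,e^{-\arg z}\to0$. No arc in $X$ joins the spiral to the square, so $f\in\mathcal D_{\mathcal F}(X,M)$. Since $\|f\|\le H(1)|f(\sigma(0))|$, this function is not in the closure of $D(X,M)$. $\square$

For the remaining cases, let $\mathcal D(\cdot)$ denote either $\mathcal D^n_{\mathcal F}(\cdot)$ with $n\ge2$, or $\mathcal D_{\mathcal F}(\cdot,M)$ with $M$ not quasianalytic and $(P_k)$ logarithmically convex. We need small arcs, which we call *hinges*, across which the derivative of a function can change while its value hardly can.

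**Lemma 6.2.** *There is a constant $C$ such that, for every $\varepsilon>0$, there are $\rho<\varepsilon$ and a piecewise smooth Jordan arc $J$ from $2\rho$ to $-2\rho$, otherwise contained in $B(0,2\rho)$, with these properties:*

*(a) $|f(2\rho)-f(-2\rho)|\le\varepsilon\|f\|$ for all $f\in\mathcal D(J)$;*

*(b) some $u\in\mathcal D(J)$ with $\|u\|\le C$ equals $0$ near $2\rho$ and equals $z$ near $-2\rho$.*

**Proof.** In the finite-order case put $P_k=1$ for $k\le n$. Take $\rho$ small. We shall choose an integer $m\ge2$ and a number $L\ge1$ below. Put
$$\rho'=\rho(1+1/m),\qquad\omega=i-L^{-1}\log(1+1/m).$$
Let $S$ be the spiral $z=\rho'e^{\omega t}$, $0\le t\le L$. The arc $J$ consists of $[2\rho,\rho']$, then $S$, a diameter of $B(0,\rho)$, the spiral $-S$, and $[-\rho',-2\rho]$. Its length is at most $C\rho L$.

Suppose that $\|f\|\le1$. The function $T(z)=\sum_{j<m}f^{(j)}(z)(-z)^j/j!$ has derivative $f^{(m)}(z)(-z)^{m-1}/(m-1)!$. For $|z|\le\rho'$, logarithmic convexity gives
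$$|T(z)-f(z)|\le e\max_{1\le j\le m}P_j\rho^j\le C(\rho+P_m\rho^m).$$
Integrating $T'$ between $\pm\rho'$, and $f'$ along the two end segments, we obtain
$$|f(2\rho)-f(-2\rho)|\le C(\rho+LmP_m\rho^m).\tag{11}$$

Let $\chi$ be smooth on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. In the infinite-order case, (1) allows us to assume that $\|\chi^{(j)}\|_\infty\le CM_j$. Put $u=z\chi(t/L)$ on $S$, with $u=0$ before $S$ and $u=z$ after it. Then $u$ and $u'$ are uniformly bounded.

Along $S$, the parameter $t$ is a branch of $\omega^{-1}\log(z/\rho')$. Composing formal Taylor series therefore gives
$$\frac{|u^{(k)}|}{k!}\le C\rho^{1-k}\sum_{j=1}^kP_jL^{-j}|g_{k,j}|\qquad(k\ge2),\tag{12}$$
where $g_{k,j}$ is the coefficient of $x^k$ in $(1+x)\log^j(1+x)$. In the finite-order case take $m=n$ and $L=\rho^{1-n}$. Then (11), and (12) for $k\le n$, prove the lemma.

In the infinite-order case we use the bounds
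$$|g_{k,j}|\le2^{k+1},\qquad|g_{k,j}|\le\frac{j(2+\log k)^{j-1}}{k(k-1)}.\tag{13}$$
The first is Cauchy's estimate on $|x|=1/2$. For the second, $\sum_jg_{k,j}y^j/j!=\binom{1+y}{k}$, whose coefficients are dominated by those of $ye^{(2+\log k)y}/(k(k-1))$.

Let $N$ be the largest integer with $P_N\le(4/\rho)^N$, and put $\ell=2+\log N$. The sequence $P_k^{1/k}$ is increasing. Since $M$ is not quasianalytic, $\sum1/(kP_k^{1/k})<\infty$. Hence $\log k=o(P_k^{1/k})$, and so $\rho\ell\to0$ as $\rho\to0$.

Choose $m\in[2,N]$ to minimise $mP_m\rho^m$, and set
$$L=\frac{\rho\ell}{mP_m\rho^m}.$$
Comparison with the index $5$ shows that $L\ge\rho^{-3}$ for small $\rho$. Now (11) proves (a).

For $k\le N$, the sum $\sum_{j\le k}jP_j(\ell/L)^{j-1}$ is uniformly bounded, because $P_j\le(4/\rho)^j$ and $\ell/L\le\rho^2$. So (12) and (13) give
$$\frac{|u^{(k)}|}{M_k}\le\frac{C\rho}{L(k-1)kP_k\rho^k}\le\frac C{\ell(k-1)}\qquad(2\le k\le N).$$
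For $k>N$, we use $P_jL^{-j}\le\max\{1,P_kL^{-k}\}$ to obtain
$$\frac{|u^{(k)}|}{M_k}\le Ck(2/\rho)^k(P_k^{-1}+L^{-k})\le Ck2^{-k}.$$
Summing over $k$ proves (b). $\square$

**Proof of the remaining cases of Theorem 6.1.** For $k\ge0$ put
$$y_k=4^{-k},\qquad w_k=(1+i)y_k,\qquad c_k=\tfrac34w_k.$$
Start with the two segments $[0,1\pm i]$ and the vertical rungs $[\overline{w_k},w_k]$. For each $k$, attach the part of the semicircle on the diameter $[0,w_k]$, above the diagonal, that runs from $w_k$ to the point $e_k$ with $|e_k|=y_k^2$. At each of $y_k$ and $c_k$, replace a short segment by a rotated hinge centred at that point, taking $\varepsilon=y_k^2/100$.

The resulting set $X$ is compact and connected, and its rectifiable arcs have dense union. Removing the hinges leaves a base containing $[0,1-i]$, and separate pieces $B_k$ containing $w_k$. Each point of $B_k$ is joined to $w_k$ by a path in $B_k$ of length $O(y_k)$.

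Let $f\in\mathcal D(X)$ have norm at most $1$. Put $F(z)=f(z)-f(0)-f'(0)z$ and $s_k=F'(w_k)$. Since $F''$ is bounded, $F=O(y_k^2)$ on the part of the $k$th rung below its hinge. Property (a) at $y_k$, followed by Taylor's formula on $B_k$, gives
$$F(z)=s_k(z-y_k)+O(y_k^2)\qquad(z\in B_k).\tag{14}$$
The hinge at $c_k$ joins $B_k$ to $B_{k+1}$. Applying (a) there, we get
$$s_{k+1}=\beta s_k+O(4^{-k}),\qquad\beta=\frac{c_k-y_k}{c_k-y_{k+1}}=\frac{-1+3i}{2+3i}.$$
The constants are independent of $f$, and $1/4<|\beta|<1$. Hence
$$\Theta(f)=\lim_{k\to\infty}\beta^{-k}s_k$$
defines a bounded linear functional on $\mathcal D(X)$.

If $f$ is classically differentiable at $0$, then $F(e_k)=O(y_k^2)$. By (14), $s_k=O(4^{-k})$, and so $\Theta(f)=0$.

It remains to show that $\Theta\ne0$. Put $f=0$ on the base and $f(z)=\beta^k(z-y_k)$ on $B_k$. At a hinge with centre $a=y_k$ or $a=c_k$, the two adjacent affine functions differ by $b(z-a)$, where $b=O(|\beta|^k)$. Property (b) extends $f$ across this hinge with norm $O(|\beta|^k)$ there.

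These bounds are summable, and all derivatives tend to zero at $0$. The integral identities for arcs through $0$ follow by continuity. Thus $f\in\mathcal D(X)$, and $\Theta(f)=1$. $\square$

## 7. Open problems

1. Is $R_0(X)$ dense in $D(X,M)$ for every uniformly regular $X$ and every non-analytic algebra sequence $M$? Theorems 3.2 and 4.1 give partial answers, and Theorem 5.2 rules out an extension to unions of two such sets. We have not settled this even for $M_n=(n!)^2$.

2. Is there an example as in Theorem 5.2 with $M$ not quasianalytic?

3. Does Theorem 3.2 hold for all self-absorbing sets when $M$ is quasianalytic?
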